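\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\rk}{\operatorname{rk}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Explicit stable coherent systems]{Explicit stable coherent systems on the projective line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Newstead and Teixidor i Bigas determined when the projective line carries a stable coherent system whose degree is a multiple of its rank and whose number of sections exceeds its rank.
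We give a short proof of their theorem by constructing the coherent systems directly, with no parameter count.
We also shorten the proof of their companion theorem for the remaining degrees.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A coherent system of type $(n,d,k)$ on a curve consists of a vector bundle of rank $n$ and degree $d$ together with a $k$-dimensional space of its sections. For each real $\alpha>0$ there is a notion of $\alpha$-stability and a corresponding moduli space (see \cite{kn,bgmn}). The first question about this space is whether it is non-empty.

On $\PP^1$, Lange and Newstead \cite{ln1,ln2} showed that the non-empty moduli spaces are smooth and irreducible of the expected dimension, and obtained existence results for $k\le n+1$. Larger values of $k$ were taken up by Newstead and Teixidor i Bigas \cite{nt}. Their main theorem says that, for $d=an$ and $k>n$, stable coherent systems exist as soon as the expected dimension is non-negative. Their proof, which is the only one we know of, counts the parameters for spaces of sections admitting a destabilising subbundle. The resulting inequality is checked by a series of reductions to extreme cases, with a divisibility argument when the expected dimension is $0$ or $1$.

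Our object is to replace both the count and the inequalities by a construction. For $k<an$ we write down $k$ sections, each involving one or two monomials, and read off stability from their leading coefficients. For $k=an$ we write down three matrices. For $k>an$ we take a stable coherent system of smaller rank and use its coefficients as the equations of the required space of sections. The two systems have the same expected dimension, so an induction applies.

The plan of the construction is borrowed from the theory of Kronecker modules. The inductive step is a reflection in the sense of \cite{bgp}. The use of reflections to reduce a dimension vector is classical \cite{kac}, and their compatibility with stability of Kronecker modules is well known (see \cite[section 6.2]{r}). The closest precedent is the work of Weist \cite{w}, who constructs torus-invariant Kronecker modules in a fundamental range and then reflects them. For a Kronecker module one tests only the subbundles of $\cO(a)^n$ of slope $a$, whereas we have to test all subbundles. When $k\ge an$ we dispose of the others by splitting off direct factors of degree less than $a$, an idea taken from the proof of \cite[Proposition 5.5]{nt}. We assume no result on quivers and no result of \cite{nt}.

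Section \ref{pre} contains the definitions and the theorem of \cite{ln1} which we quote. The results are stated in section \ref{state} and the necessary conditions are recorded in section \ref{nec}. The construction occupies sections \ref{exist1} and \ref{exist2} and proves the main theorem, Theorem \ref{t1}. Section \ref{exist3} is a supplement on the case where $n$ does not divide $d$ (Theorem \ref{t2}); there we keep the parameter count of \cite{nt} and simplify only its analysis. It ends with a counterexample to \cite[Conjecture 3.6]{nt}. We do not revisit the results of \cite{nt} on non-existence and on small $\alpha$.

The ground field is $\CC$ and $z$ is the affine coordinate on $\PP^1$. The standard basis of $\CC^n$ is $e_1,\dots,e_n$, and $\cO(a)^n$ means $\CC^n\otimes\cO(a)$. References to \cite{nt} follow the numbering of the arXiv version.

\section{Review of known results}\label{pre}

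\subsection{Definitions}
Let $(E,V)$ be a coherent system of type $(n,d,k)$ on $\PP^1$. A \emph{subsystem} is a pair $(F,W)$, where $F$ is a non-zero subbundle of $E$ and $W$ is a subspace of $V\cap H^0(F)$. The \emph{$\alpha$-slope} of $(E,V)$ is $(d+\alpha k)/n$, and $(E,V)$ is \emph{$\alpha$-stable} if all its subsystems other than itself have smaller $\alpha$-slope. We always take $\alpha>0$. The moduli space of $\alpha$-stable coherent systems of type $(n,d,k)$ is denoted by $G(\alpha;n,d,k)$. Its \emph{expected dimension} is
\[\beta(n,d,k):=k(d+n-k)-n^2+1.\]

A subbundle or subspace is called \emph{proper} if it is neither zero nor the whole. We put $\mu:=d/n$, $\lambda:=k/n$ and, for a proper subbundle $F$ of $E$,
\[\mu(F):=\frac{\deg F}{\rk F},\qquad \lambda(F):=\frac{\dim(V\cap H^0(F))}{\rk F}.\]
Then $(E,V)$ is $\alpha$-stable if and only if
\begin{equation}\label{eqstab}
\mu(F)+\alpha\lambda(F)<\mu+\alpha\lambda
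\end{equation}
for all such $F$.

\subsection{Coherent systems on $\PP^1$}
Recall that bundles on $\PP^1$ are direct sums of line bundles. If $E\cong\cO(a)^n$, the line bundles occurring in a subbundle $F$ have degree at most $a$, so $\mu(F)\le a$. In this case $(E,V)$ is therefore $\alpha$-stable for all $\alpha>0$ provided that every proper subbundle $F$ satisfies
\begin{equation}\label{eqcrit}
\lambda(F)\le\lambda,\ \mbox{ with strict inequality if }\mu(F)=a.
\end{equation}

As in \cite{nt}, the necessary conditions and the structure of the moduli spaces come from the following theorem. It plays no part in the existence proofs.

\begin{theorem}\label{t0}\cite[Theorem 3.2]{ln1}
Let $n\ge2$, $k>0$ and $d=an-t$ with $0\le t<n$. If $G(\alpha;n,d,k)$ is non-empty, it is a smooth irreducible variety of dimension $\beta(n,d,k)$, and its general point $(E,V)$ has $E\cong\cO(a)^{n-t}\oplus\cO(a-1)^t$.
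\end{theorem}

\section{Statement of results}\label{state}

The main theorem is \cite[Theorem 3.1]{nt}.

\begin{theorem}\label{t1}
Suppose that $a\ge1$ and $k>n\ge2$, and write
\[\beta:=\beta(n,an,k)=k((a+1)n-k)-n^2+1.\]
Then
\begin{itemize}
\item for each $\alpha>0$, $G(\alpha;n,an,k)\ne\emptyset$ if and only if $\beta\ge0$;
\item every non-empty $G(\alpha;n,an,k)$ is smooth and irreducible of dimension $\beta$;
\item if $\beta\ge0$, the coherent systems of type $(n,an,k)$ which are $\alpha$-stable for all $\alpha>0$ form a smooth irreducible variety $U^s$ of dimension $\beta$.
\end{itemize}
\end{theorem}

Its companion for the other degrees is \cite[Theorem 3.2]{nt}.

\begin{theorem}\label{t2}
Suppose that $a\ge1$, $k\ge n\ge2$ and $d=an-t$ with $0<t<n$. If $G(\alpha;n,d,k)\ne\emptyset$, then
\begin{itemize}
\item $\beta(n,d,k)\ge0$, and $G(\alpha;n,d,k)$ is smooth and irreducible of this dimension;
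\item $k<an$ and $\alpha>\max\{\frac tk,\frac{n-t}{an-k}\}$.
\end{itemize}
In the other direction, $G(\alpha;n,d,k)\ne\emptyset$ for all sufficiently large $\alpha$ in each of the following cases:
\begin{itemize}
\item[(a)] $k\le d$;
\item[(b)] $k<an$ and $t\le a$.
\end{itemize}
\end{theorem}

\section{Necessary conditions}\label{nec}

In both theorems, the inequality $\beta(n,d,k)\ge0$ and the description of a non-empty $G(\alpha;n,d,k)$ are given by Theorem \ref{t0}.

For the second condition in Theorem \ref{t2}, we repeat the argument of \cite[section 4]{nt}. By Theorem \ref{t0}, there is an $\alpha$-stable $(E,V)$ with $E=\cO(a)^{n-t}\oplus\cO(a-1)^t$. The subbundle $F=\cO(a)^{n-t}$ has $\lambda(F)\ge0$ and $\lambda(F)\ge\frac{k-at}{n-t}$. Inserted in \eqref{eqstab}, these bounds give $\alpha k>t$ and $\alpha(an-k)>n-t$ respectively, as required.

\section{Existence for $k<an$}\label{exist1}

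In this section, we exhibit a stable coherent system by listing a basis of its sections.

\begin{prop}\label{prop1}
Suppose that $n<k<an$. Then there is a coherent system $(\cO(a)^n,V)$ with $\dim V=k$ which is $\alpha$-stable for all $\alpha>0$.
\end{prop}

The hypothesis says that $1<\lambda<a$. Divide the real interval $[0,k]$ into $n$ equal parts and also into $k$ equal parts:
\[I_i:=[(i-1)\lambda,i\lambda]\quad(1\le i\le n),\qquad J_j:=[j-1,j]\quad(1\le j\le k).\]
All these intervals are closed. Since $\lambda>1$, each $J_j$ meets either one of the $I_i$ or two consecutive ones. Define $v_1,\dots,v_k\in\CC^n$ by
\[v_j:=\begin{cases}e_i&\mbox{if $J_j$ meets only $I_i$,}\\ e_i+je_{i+1}&\mbox{if $J_j$ meets $I_i$ and $I_{i+1}$.}\end{cases}\]
Our sections will be $zv_1,z^2v_2,\dots,z^kv_k$.

\begin{lem}\label{lem1}
If $U$ is a proper subspace of $\CC^n$, the number of indices $j$ with $v_j\in U$ is less than $\lambda\dim U$.
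\end{lem}

\begin{proof}
Let $R:=\{i\mid e_i\in U\}$. If $v_j\in U$, then either all or none of the basis vectors occurring in $v_j$ lie in $U$. Let there be $p$ indices $j$ of the first kind and $q$ of the second.

For $j$ of the first kind, $J_j$ meets no $I_i$ with $i\notin R$. These $p$ unit intervals thus lie in $\bigcup_{i\in R}I_i$, and comparing lengths gives $p\le\lambda|R|$. The inequality is strict if $R\ne\emptyset$. Indeed, as $U\ne\CC^n$, some $I_i$ with $i\in R$ then shares an endpoint with some $I_{i'}$ with $i'\notin R$, and the $p$ closed intervals avoid a neighbourhood of this point.

For $j$ of the second kind, $v_j=e_i+je_{i+1}$ with $i,i+1\notin R$. No two of these vectors have the same $i$, for their difference would put $e_{i+1}$ in $U$. So these $q$ vectors and the $e_i$ with $i\in R$ have their first non-zero entries in distinct positions, whence $|R|+q\le\dim U$. We conclude that
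\[p+q\le\lambda|R|+q\le\lambda\dim U.\]
The first inequality is strict if $R\ne\emptyset$. The second is strict if $R=\emptyset$, since then $q\le\dim U<\lambda\dim U$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop1}]
Put $b_i:=\lceil(i-1)\lambda\rceil$ and
\[E:=\bigoplus_{i=1}^n\cO\big((b_i+a)[\infty]-b_i[0]\big)\cong\cO(a)^n.\]
Over $\CC^*$ this is the trivial bundle with fibre $\CC^n$. Its sections are the vectors whose $i$th entry is a linear combination of $z^{b_i},\dots,z^{b_i+a}$. If $e_i$ occurs in $v_j$, then $(i-1)\lambda\le j\le i\lambda+1$, and so $b_i\le j\le b_i+a$ because $\lambda<a$. Hence
\[V:=\langle zv_1,z^2v_2,\dots,z^kv_k\rangle\]
is a $k$-dimensional subspace of $H^0(E)$.

Let $F$ be a proper subbundle of $E$ of rank $r$. Its fibres define a morphism $\CC^*\to\Gr(r,\CC^n)$, which has a limit $U$ as $z\to\infty$. If $w\in V\cap H^0(F)$ has degree $j$ in $z$, then $z^{-j}w(z)$ tends to a non-zero multiple of $v_j$, so $v_j\in U$. By Gaussian elimination, $V\cap H^0(F)$ has a basis whose members have distinct degrees. Lemma \ref{lem1} now gives $\dim(V\cap H^0(F))<\lambda r$, and \eqref{eqcrit} holds.
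\end{proof}

\begin{ex}\label{ex1}
For $n=3$, $k=5$ and $a=2$, the sections are the columns of
\[\begin{pmatrix}z&z^2&0&0&0\\0&2z^2&z^3&z^4&0\\0&0&0&4z^4&z^5\end{pmatrix}.\]
Dividing the rows by $1$, $z^2$ and $z^4$ gives sections of $\cO(2)^3$ in the usual form.
\end{ex}

\section{Existence for $k\ge an$}\label{exist2}

We now extend Proposition \ref{prop1} to the whole range of Theorem \ref{t1}. For the sake of the induction, we allow $n=1$.

\begin{prop}\label{prop2}
Suppose that $a\ge1$, $k>n\ge1$ and $\beta(n,an,k)\ge0$. Then there is a coherent system $(\cO(a)^n,V)$ with $\dim V=k$ which is $\alpha$-stable for all $\alpha>0$.
\end{prop}

We write sections of $\cO(a)^n$ as $f_0+zf_1+\dots+z^af_a$ with $f_j\in\CC^n$. Given $m\times n$ matrices $A_0,\dots,A_a$ and a subspace $U$ of $\CC^n$, put
\[AU:=A_0U+\dots+A_aU\subset\CC^m.\]
Call the matrices \emph{expanding} if $A\CC^n=\CC^m$ and $\dim AU>\frac mn\dim U$ for every proper subspace $U$. (This is the stability condition for Kronecker modules.) Such matrices can be read either as a list of sections or as a list of equations, and the two lemmas below correspond to the two readings.

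\begin{lem}\label{lem2}
Let $(\cO(a)^m,W)$ be $\alpha$-stable with $\dim W=n\ge1$, and let the columns of $A(z)=A_0+zA_1+\dots+z^aA_a$ be a basis of $W$. Then $A_0,\dots,A_a$ are expanding.
\end{lem}

\begin{proof}
For a non-zero subspace $U$ of $\CC^n$, the bundle $AU\otimes\cO(a)$ and the sections $A(z)u$ with $u\in U$ form a subsystem of $\alpha$-slope $a+\alpha\dim U/\dim AU$. Unless $U=\CC^n$ and $AU=\CC^m$, stability gives $\dim AU>\frac mn\dim U$. This is the required inequality when $U$ is proper. It cannot hold for $U=\CC^n$, so $A\CC^n=\CC^m$.
\end{proof}

\begin{lem}\label{lem3}
Let $A_0,\dots,A_a$ be expanding $m\times n$ matrices with $m\le n$, and let
\[V:=\{f_0+zf_1+\dots+z^af_a\mid A_0f_0+\dots+A_af_a=0\}.\]
Then $\dim V=(a+1)n-m$ and $(\cO(a)^n,V)$ is $\alpha$-stable for all $\alpha>0$.
\end{lem}

\begin{proof}
The dimension is correct because $A\CC^n=\CC^m$. Thus $\lambda=a+1-\frac mn\ge a$. Write a proper subbundle $F$ of rank $r$ as $F'\oplus F''$, where $F'\cong\cO(a)^s$ and $F''$ is a sum of line bundles of degree less than $a$. As homomorphisms $\cO(a)\to\cO(a)$ are constant, $F'=U\otimes\cO(a)$ for a subspace $U$ of $\CC^n$ of dimension $s<n$. Therefore
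\[\dim(V\cap H^0(F'))=(a+1)s-\dim AU\le\lambda s,\]
with strict inequality if $s>0$. Also $h^0(F'')\le a(r-s)\le\lambda(r-s)$. Adding, we get $\lambda(F)\le\lambda$, with strict inequality if $s>0$. This implies \eqref{eqcrit}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop2}]
Put $m:=(a+1)n-k$, so that the hypothesis reads $km\ge n^2-1$. We use induction on $n$. If $n=1$, then $k\le a+1$ and any $V$ will do. If $n\ge2$, then $m\ge1$. The case $m>n$ is Proposition \ref{prop1}. When $m\le n$, it suffices by Lemma \ref{lem3} to find expanding $m\times n$ matrices.

If $m=n$, then $k=an$, so $a\ge2$. Let $A_0$ be the identity, $A_1$ the diagonal matrix with entries $1,\dots,n$ and $A_2$ the cyclic permutation of $e_1,\dots,e_n$, and let the other $A_j$ be zero. No proper subspace $U$ is invariant under both $A_1$ and $A_2$, so $AU$ strictly contains $U$, and the matrices are expanding.

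If $m<n$, we observe that
\[\beta(m,am,n)=(a+1)mn-m^2-n^2+1=\beta(n,an,k)\ge0.\]
By induction there is an $\alpha$-stable $(\cO(a)^m,W)$ with $\dim W=n$, and Lemma \ref{lem2} supplies the matrices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Theorem \ref{t0} and Proposition \ref{prop2} give the first two assertions and show that $U^s\ne\emptyset$ when $\beta\ge0$. Put $\alpha_0:=an^2$. We claim that $U^s$ is the subset of $G(\alpha_0;n,an,k)$ where $E\cong\cO(a)^n$. This is the open condition $h^0(E(-a-1))=0$, so the third assertion will follow from the second.

If $E\not\cong\cO(a)^n$, a direct factor $\cO(b)$ with $b>a$ violates \eqref{eqstab} for small $\alpha$. Conversely, let $(\cO(a)^n,V)$ be $\alpha_0$-stable. If a proper subbundle had $\lambda(F)>\lambda$, we could discard its direct factors $\cO(b)$ with $b<0$ and so assume that $\mu(F)\ge0$. Since $\lambda(F)-\lambda\ge1/n^2$, this would violate \eqref{eqstab} for $\alpha_0$. So $\lambda(F)\le\lambda$, and $\alpha_0$-stability excludes equality when $\mu(F)=a$. Thus \eqref{eqcrit} holds and the claim is proved.
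\end{proof}

\section{Existence for large $\alpha$ when $t>0$}\label{exist3}

It remains to prove the existence statement in Theorem \ref{t2}. Each of (a) and (b) implies $n\le k<an$, so $a\ge2$ and $\mu>1$. Let $E:=\cO(a)^{n-t}\oplus\cO(a-1)^t$ and let $V$ be a general point of $\Gr(k,H^0(E))$.

For a proper subbundle $F$, let $(n_1,d_1,k_1)$ be the type of $(F,V\cap H^0(F))$ and put
\[(n_2,d_2,k_2):=(n-n_1,d-d_1,k-k_1),\qquad\mu_i:=\frac{d_i}{n_i},\qquad\lambda_i:=\frac{k_i}{n_i}.\]
The next lemma is the count of \cite[section 5]{nt}. Expressing it through these slopes is what makes it easy to use.

\begin{lem}\label{lem4}
Suppose that $F$ has no direct factor of negative degree, and put $c:=\mu_2+1-\lambda_2$. Then $c\ge0$ and
\begin{equation}\label{eqcount}
\mu_1+(\lambda_1-1)c\le\lambda_2.
\end{equation}
\end{lem}

\begin{proof}
The space $V/(V\cap H^0(F))$ embeds in $H^0(E)/H^0(F)$, which has dimension $d_2+n_2$; so $c\ge0$. The line bundles occurring in $F$ have degrees between $0$ and $a$. Hence there are finitely many possibilities for the isomorphism class of $F$, and $H^1(F^*\otimes E)=0$. By Riemann--Roch, the subbundles in one class form a family of dimension
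\[\dim\Hom(F,E)-\dim\Aut F\le n_1n_2+n_1d_2-n_2d_1.\]
For a fixed subbundle, the subspaces meeting $H^0(F)$ in dimension $k_1$ have codimension $k_1(d_2+n_2-k_2)$ in $\Gr(k,H^0(E))$. Since $V$ is general, this codimension cannot exceed the dimension of the family. Dividing by $n_1n_2$, we obtain $\lambda_1c\le1+\mu_2-\mu_1=c+\lambda_2-\mu_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
The necessary conditions were obtained in section \ref{nec}. Call a proper subbundle $F$ \emph{bad} if $\lambda_1>\lambda$, or if $\lambda_1=\lambda$ and $\mu_1\ge\mu$. We always have $\mu_1-\mu<1$, and $\lambda_1<\lambda$ implies $\lambda-\lambda_1\ge1/n^2$. So, if no subbundle is bad, $(E,V)$ is $\alpha$-stable for all $\alpha\ge n^2$.

Suppose then that $F$ is bad and of least possible rank. Whenever $F=\cO(b)\oplus F'$, we have
\begin{equation}\label{eqmin}
b\ge\lambda_1-1\ge0.
\end{equation}
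For otherwise $h^0(\cO(b))<\lambda_1$, so $\dim(V\cap H^0(F'))>\lambda_1(n_1-1)$, and $F'$ is non-zero and bad. Lemma \ref{lem4} therefore applies. As $\lambda_2\le\lambda\le\lambda_1$, \eqref{eqcount} gives
\begin{equation}\label{eqkey}
\mu_1-1\le(\lambda-1)(1-c).
\end{equation}
If $\lambda_1>\lambda$, this inequality is strict and $\mu_1\ge1$ by \eqref{eqmin}. If $\lambda_1=\lambda$, then $\mu_1\ge\mu>1$. Either way $c<1$, that is, $\mu_2<\lambda_2\le\lambda$. By \eqref{eqkey} we have also $\mu_1\le\lambda$. Hence $d<k$, which is a contradiction in case (a).

In case (b), we now have $a-1<\lambda<a$, so $\mu_1\ge a-1$ by \eqref{eqmin}. Put $t_2:=an_2-d_2$. From $\mu_1\le\lambda<a$ we get $t_2\le t-1\le a-1$. From $a-1\le\mu_2<\lambda_2<a$ (the first inequality holds because $E/F$ is a quotient of $E$) we get $t_2\le n_2$ and $0<k_2-d_2\le t_2-1$. So
\[0<1-c=\frac{k_2-d_2}{n_2}\le\frac{t_2-1}{t_2}\le\frac{a-2}{a-1}.\]
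Now \eqref{eqkey} yields $\mu_1<a-1$, again a contradiction.
\end{proof}

\begin{rem}\label{r1}
The type $(6,7,9)$ has $a=2$, $t=5$, $\beta=1$ and $k\le at$, so \cite[Conjecture 3.6]{nt} predicts that $G(\alpha;6,7,9)\ne\emptyset$ for some $\alpha$. This is not the case. By Theorem \ref{t0}, there would be an $\alpha$-stable $(E,V)$ with $E=\cO(2)\oplus\cO(1)^5$ and $V$ of codimension $4$ in $H^0(E)$. Proposition \ref{prop2} provides an $\alpha$-stable $(\cO(1)^2,W)$ with $\dim W=3$. The space $\Hom(\cO(1)^2,E)$ has dimension $14$, and carrying $W$ into $V$ imposes $12$ linear conditions. The space $\Hom(E,\cO(1)^2)$ has dimension $10$, and carrying $V$ into $W$ imposes $9$. So there are non-zero morphisms in both directions. This is impossible, because a non-zero morphism between non-isomorphic $\alpha$-stable coherent systems strictly increases the $\alpha$-slope.
\end{rem}

\end{document}
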